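\documentclass[a4paper,aps,pre,onecolumn,notitlepage]{revtex4-1}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newcommand{\Li}{\Lambda_\infty}
\newcommand{\stat}[1]{\medskip\noindent\textbf{#1.}\ }

\begin{document}

\title{Local large deviations of finite time Lyapunov exponents for intermittent systems}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Artuso and Manchein [arXiv:1301.6948] showed that the probability of a small finite time Lyapunov exponent for the Pomeau-Manneville map decays with the same power as generic correlations. We prove a pointwise asymptotic formula, with its constant, for the probability density itself. It holds for the original nonlinear map and for every $1<z<2$. It is uniform down to zero exponent, where we resolve a boundary layer of width $\ln n/n$ and a crossover, and up to the scale of typical fluctuations.
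\end{abstract}

\maketitle

\section{Introduction}

In their Comment \cite{AMc} on \cite{PSV}, Artuso and Manchein confirmed the conclusion of \cite{AM}: for ergodic intermittent maps, large deviations of finite time Lyapunov exponents and generic correlations obey the same power law. Their argument fixes the exponent of an integrated probability. It does not determine the object from which the discussion started, namely the probability density of finite time exponents. The present paper is about this density.

We keep their example, the Pomeau-Manneville map \cite{PM} of $I=[0,1]$,
\begin{equation}
T(x)=x+x^z \pmod 1,\qquad 1<z<2,\qquad \alpha=z-1,\quad \beta=1/\alpha>1 .
\end{equation}
It has an ergodic invariant probability $d\mu=h\,dx$, equivalent to Lebesgue measure \cite{Th,Y}, and a Lyapunov exponent $\Li>0$. Generic correlations decay like $n^{1-\beta}$ \cite{Hu,Gou}. Put
\begin{equation}
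S_n(x)=n\Lambda_n(x)=\sum_{j=0}^{n-1}\ln T'(T^jx),\qquad
{\cal M}_{\tilde\Lambda}(n)=\int_0^{\tilde\Lambda}\eta(\Lambda,n)\,d\Lambda ,
\end{equation}
where $\eta(\Lambda,n)$ is the density of $\Lambda_n$ under $\mu$. It is convenient to use the density $p_n$ of $S_n$, so that $\eta(\Lambda,n)=np_n(n\Lambda)$. We always mean the piecewise continuous version (\ref{pn}) below.

Let us recall what is known. For $0<\tilde\Lambda<\Li$ the bound ${\cal M}_{\tilde\Lambda}(n)=O(n^{1-\beta})$ follows from \cite{PS,Mel}. In \cite{AMc} a matching lower bound is derived, in the piecewise linear model of \cite{Wang}, from the orbits that never leave the laminar region. Later work gave optimal orders in moderate deviation ranges \cite{DGM} and maximal versions of the upper bound \cite{BS,AMM}. For intermittent maps, local limit theorems describe windows of fixed width in the region of typical fluctuations \cite{GouL,MPT}. For uniformly expanding maps with heavy tailed observables there are local upper bounds \cite{MT} and asymptotics of integrated tails \cite{IT}. To our knowledge, neither the density nor the probability of a fixed window has been determined in the polynomial large deviation regime of an intermittent map.

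To state the result, let $a$ solve $a+a^z=1$, and set
\begin{equation}
h_0=\frac{h(a)}{T'(a)},\qquad A=h_0\,\alpha^{-\beta},\qquad
b_n=\begin{cases}
(n\ln n)^{1/2},& z<3/2,\\
(n\ln n\,\ln\ln n)^{1/2},& z=3/2,\\
n^{z-1},& z>3/2 .
\end{cases}
\end{equation}
For $0<L<n\Li$ write
\begin{equation}
u=\frac{L}{n\Li},\qquad m=n(1-u),\qquad t=L-(1+\beta)\ln(\alpha n).
\end{equation}
Limits are taken as $n\to\infty$ along arbitrary sequences $L=L(n)$, so the statements are uniform in the ranges indicated.

\stat{Theorem}
\emph{(i) If $t\to-\infty$, then
\begin{equation}\label{layer}
p_n(L)\sim \frac{A}{1+\beta}\;n^{1-\beta}\,e^{-L/(1+\beta)}\left(1-e^{-L/(1+\beta)}\right)^{\beta-2}.
\end{equation}
(ii) For each fixed $t$ outside a countable set,
\begin{equation}\label{cross}
n^\beta p_n(L)\to A\left(\Li^{-1}+\Phi(t)\right),
\end{equation}
where $\Phi$ is the convergent series (\ref{Phi}).}

\noindent\emph{(iii) If $t\to+\infty$ and $m/b_n\to\infty$, then
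\begin{equation}\label{bulk}
p_n(L)\sim\frac{A}{\Li}\;n^{-\beta}\,\frac{2+(\beta-2)u}{(1-u)^{\beta+1}} .
\end{equation}
(iv) If initial points are distributed by Lebesgue measure, then (\ref{bulk}) holds with numerator $1+(\beta-1)u$, whenever $L\to\infty$ and $m/b_n\to\infty$.}

\medskip
In particular $n^{\beta-1}\eta(\Lambda,n)$ has an explicit limit at every $\Lambda\in(0,\Li)$. On integration, the estimate of \cite{AMc} becomes
\begin{equation}\label{Mtail}
{\cal M}_{\tilde\Lambda}(n)\sim\frac{A}{\beta-1}\;n^{1-\beta}\,\frac{1+(\beta-2)u}{(1-u)^\beta},\qquad u=\tilde\Lambda/\Li\in(0,1).
\end{equation}
The orbits that never leave the laminar region give only the value of this expression at $u=0$.

For $z>3/2$ the condition $m/b_n\to\infty$ cannot be weakened to $m\ge Kb_n$ with $K$ fixed. Indeed $(n\Li-S_n)/b_n$ converges to a stable law of index $\beta$ \cite{GouS,Zw}, whose density is analytic on the real line and so is not a pure power on any half line. For $z\le3/2$, $b_n$ has the order of the threshold for independent summands \cite{DDS,BBY}. We do not treat the region $m=O(b_n)$ or the upper tail $\Lambda>\Li$.

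The mechanism behind (\ref{bulk}) is a single laminar phase of length close to $m$. It may lie inside the observation interval, at its end, or at its beginning, and the three cases contribute
\[
\beta u(1-u)^{-\beta-1},\qquad (1-u)^{-\beta},\qquad (1-u)^{-\beta}.
\]
The last term disappears for Lebesgue initial conditions. This is the big jump principle, known in local form for independent variables \cite{Don,DDS,Ber}. Profiles of this shape were found for L\'evy walks and renewal processes under the name of infinite densities \cite{RDHB,WSDB}.

Here the laminar phases are dependent, and $p_n$ is a sum of $2^{n-1}$ discontinuous functions. Following an idea of Lalley \cite{Lal}, we use $S_n$ as the clock of a renewal process, which gives the probability of fixed windows. We then pass to the density by a one-sided Tauberian inequality. It rests on the fact that all jumps of $p_n$ point downwards.

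\section{Estimates on the inverse branches}

Below, $c$ and $C$ are positive constants that may change from line to line, and $f\asymp \tilde f$ means $c\le f/\tilde f\le C$. Let $g=g_0$ and $g_1$ be the inverse branches of $T$, which map $I$ onto $[0,a]$ and $Y=[a,1]$. For a binary word $w=w_1\cdots w_k$ put $g_w=g_{w_1}\circ\cdots\circ g_{w_k}$, $[w]=g_w(I)$, and
\[
S_w=-\ln g_w',\qquad \rho_w=(h\circ g_w)\,g_w',\qquad \varphi_w=S_w+\ln T',
\]
where $T'(y)=1+zy^\alpha$. If $|w|=n-1$ and $x=g_w(y)$, then $S_n(x)=\varphi_w(y)$ and $d\mu(x)=\rho_w(y)\,dy$. Since $\varphi_w$ is strictly increasing,
\begin{equation}\label{pn}
p_n=\sum_{|w|=n-1}q_w,\qquad q_w(\varphi_w(y))=\frac{\rho_w(y)}{\varphi_w'(y)}\quad(0<y\le1),
\end{equation}
with $q_w=0$ elsewhere. The estimates of this section are of a standard kind \cite{Th}, but we need them uniformly up to the fixed point.

\emph{Laminar motion.} Write $y_i=g^i(y)$. From $y_{i-1}=y_i(1+y_i^\alpha)$ we see that $y_i^{-\alpha}-y_{i-1}^{-\alpha}$ is bounded below by a positive constant and equals $\alpha+O(y_i^\alpha)$. Hence
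\begin{equation}\label{lam1}
y_i^{-\alpha}\asymp y^{-\alpha}+i,\qquad
y_i^{-\alpha}=y^{-\alpha}+\alpha i+O\big(\ln(1+iy^\alpha)\big).
\end{equation}
Moreover
\begin{equation}\label{lam2}
(g^i)'(y)=\Big(\frac{y_i}{y}\Big)^z\prod_{k=1}^i\frac{(1+y_k^\alpha)^z}{1+zy_k^\alpha}
=\Big(\frac{y_i}{y}\Big)^ze^{O(y^\alpha)}\asymp(1+iy^\alpha)^{-1-\beta},
\end{equation}
because the factors are $1+O(y_k^{2\alpha})$. The infinite product converges uniformly, so
\begin{equation}\label{psi}
\psi(y)=\lim_{\ell\to\infty}(\alpha\ell)^{1+\beta}(g^\ell)'(y)>0
\end{equation}
exists locally uniformly on $(0,1]$. We have $\int_Y\psi=1$, since $\int_Y(g^\ell)'=(g^\ell a)^z\sim(\alpha\ell)^{-1-\beta}$.

\emph{Distortion.} Let $N=T''/T'$. It is positive and decreasing, with $xN(x)\le z\alpha x^\alpha$ and $|N'|\le N/x$. For every word $w$,
\begin{equation}\label{dist}
0\le S_w'(y)\le \frac{2z}{y},\qquad |S_w''(y)|\le\frac{C}{y^2},\qquad |\varphi_w''(y)|\le \frac Cy\,\varphi_w'(y).
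\end{equation}
The first bound follows by induction. If $x=g_b(y)$ with $b\in\{0,1\}$, then $y\le x(1+x^\alpha)$, and so
\[
yS_{wb}'(y)=y\,\frac{S_w'(x)+N(x)}{T'(x)}\le\frac{(1+x^\alpha)(2z+z\alpha x^\alpha)}{1+zx^\alpha}\le2z .
\]
For the other two, $S_w'$ and $\varphi_w'$ are sums of positive terms $N(x_i)x_i'$, where $x_i(y)$ runs over successive preimages of $y$. As $yg_b'(y)\le g_b(y)$, we have $x_i'/x_i\le1/y$. The first bound gives $|x_i''|\le2zx_i'/y$. Thus the logarithmic derivative of each term is $O(1/y)$.

\emph{Invariant density.} The Ces\`aro averages of $\sum_{|w|=k}g_w'$ converge to $h$ in $L^1$. By (\ref{dist}), $h$ therefore has a positive, locally Lipschitz version on $(0,1]$ with $|h'|\le 2zh/y$. Consequently
\begin{equation}\label{rho}
|(\ln\rho_w)'|\le C/y\ \text{ for all } w,\qquad
|(\ln\rho_v)'|+S_v'\le C\ \text{ on $I$ if $v$ ends with }1 .
\end{equation}
The second bound holds because $g_1\ge a$. Iterating the invariance equation gives $h(y)=\sum_{i\ge0}\rho_1(y_i)(g^i)'(y)$. Now $\rho_1(0)=h_0$ and $\sum_{i\ge1}y_i^z=y$, so (\ref{lam2}) yields
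\begin{equation}\label{h0}
h(y)\sim h_0y^{-\alpha}\quad(y\to0),\qquad \mu([0^n])\sim\frac{A}{\beta-1}\,n^{1-\beta}.
\end{equation}

\section{From windows to the density}

\stat{Lemma 1}
\emph{Let $|w|=n-1$, $w\ne0^{n-1}$, and put $Q_w(L)=\mu([w]\cap\{|S_n-L|\le2\})$ and $\kappa=\frac12\min(1,\beta-1)$. For all $L$ and $0\le\delta'\le\delta\le1/4$,
\begin{equation}\label{taub}
q_w(L)\le CQ_w(L),\qquad q_w(L+\delta')\le q_w(L)+C\delta^\kappa Q_w(L),
\end{equation}
with $C$ independent of $n$ and $w$.}

\medskip\noindent\emph{Proof.}
Write $w=v0^j$, where $v$ ends with $1$. Put $\omega=(j+1)y^\alpha$ and
\[
s=\varphi_w(y)-\varphi_w(0)=S_v(y_j)-S_v(0)+\sum_{i=0}^j\ln T'(y_i).
\]
The difference $S_v(y_j)-S_v(0)$ lies in $[0,Cy_j]$. By (\ref{lam1}) and (\ref{lam2}),
\begin{equation}\label{slope}
s\asymp\ln(1+\omega),\qquad
y\varphi_w'(y)\ge cy^{-\alpha}\sum_{i=0}^jy_i^{2\alpha}\ge \frac{c\,\omega}{1+\omega}\ge c\min(1,s).
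\end{equation}
Regard $q_w$ as a function $q(s)$. By (\ref{dist}) and (\ref{rho}), the logarithmic derivative of $\rho_w/\varphi_w'$ in $y$ is $O(1/y)$. With (\ref{slope}) this gives
\begin{equation}\label{grow}
q(s_2)\le q(s_1)\exp\frac{C(s_2-s_1)}{\min(1,s_1)},\qquad 0<s_1<s_2 .
\end{equation}
This remains true when $s_2$ lies beyond the support, where $q$ drops to zero.

For $s\le1$ we have $\omega\asymp s$ and $\rho_w(y)\asymp\rho_v(0)$. Hence $q(s)\le C\rho_v(0)y/s\le C\rho_v(0)(j+1)^{-\beta}s^{\beta-1}$. The set $\{s\le1\}$ contains $\{\omega\le c\}$, so its measure is at least $c\rho_v(0)(j+1)^{-\beta}$. Therefore
\begin{equation}\label{edge}
q(s)\le Cs^{\beta-1}\int_0^1q\qquad(0<s\le1).
\end{equation}

Now let $s=L-\varphi_w(0)$. The first claim follows from (\ref{edge}) if $s\le1$. If $s>1$, average (\ref{grow}) over $s_1\in[s-\frac12,s]$. For the second claim, if $s\ge\sqrt\delta$ then (\ref{grow}) gives $q(s+\delta')\le(1+C\sqrt\delta)q(s)$, and we apply the first claim. If $s<\sqrt\delta$, then either $q(s+\delta')=0$, or $0<s+\delta'\le2\sqrt\delta$ and (\ref{edge}) applies. \hfill$\square$

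\medskip
Let $E$ be any union of such cylinders, $p^E$ the corresponding part of (\ref{pn}), and $Q^E=\mu(E\cap\{|S_n-L|\le3\})$. Summing and averaging (\ref{taub}) gives $p^E(L)\le CQ^E$ and
\begin{equation}\label{sand}
\frac{\mu(E\cap\{S_n\in[L,L+\delta]\})}{\delta}-C\delta^\kappa Q^E\le p^E(L)\le
\frac{\mu(E\cap\{S_n\in[L-\delta,L]\})}{\delta}+C\delta^\kappa Q^E .
\end{equation}
It is thus enough to study windows of fixed width.

\section{Renewal estimates}

Let $\tau$ be the first return time to $Y$, and put $F=T^\tau$, $r=\ln F'$ and $\mu_Y=\mu|_Y/\mu(Y)$. The branches of $F$ correspond to the words $10^{\tau-1}$, which we call \emph{excursions}. By (\ref{lam2}),
\[
r\ge\ln T'(a)>0,\qquad r=(1+\beta)\ln\tau+O(1).
\]
By Kac's formula $\int\tau\,d\mu_Y=1/\mu(Y)$ and $\int r\,d\mu_Y=\Li/\mu(Y)$, so $\zeta=\tau-r/\Li$ has mean zero. We write $\tau_k,r_k,\zeta_k$ for Birkhoff sums under $F$.

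Call \emph{admissible} the normalized restrictions to $Y$ of $\psi$ and of the $\rho_w$. Start from an admissible density, and let ${\cal F}_k$ be generated by the first $k$ excursions. By (\ref{dist}), $r_k$ and $\zeta_k$ are ${\cal F}_k$-measurable up to $O(1)$, and the conditional density of $F^ky$ has a uniformly Lipschitz logarithm. In particular
\begin{equation}\label{tail}
P(\tau\circ F^k=\ell\mid{\cal F}_k)\asymp\ell^{-\beta-1}.
\end{equation}
Since $F$ is a full branch Gibbs-Markov map, the iterates of such densities converge to the invariant one, exponentially fast in the supremum norm \cite{AD}.

We use the following case of \cite[Theorem 2.7]{AGY}. Consider a full branch, uniformly expanding interval map with $C^1$ bounded distortion, and a roof function $r\ge c$ which has bounded derivative along inverse branches and satisfies $\int e^{cr}<\infty$. Suppose that $r$ is not the sum of a function constant on branches and a coboundary $f\circ F-f$, with $f$ of class $C^1$ and $f'$ bounded. Then the suspension semiflow is mixing.

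Only the last hypothesis remains to be checked. If it failed, $S_w'$ would converge to $f'$ uniformly as the number of excursions forming $w$ grows. But $N$ decreases and $T'$ increases, so comparing term by term gives
\[
S_{1^k0}'(1)-S_{1^k}'(1)\ge \frac{N(a)}{T'(a)}-\frac{N(1)}{T'(1)}>0\qquad\text{for all }k .
\]
So the semiflow is mixing. For bounded $f,\tilde f\ge0$, bounded $e,\tilde e$, and a bounded interval $J$, it follows that
\begin{equation}\label{ren}
\lim_{s\to\infty}\sum_{k\ge0}\int f\,(\tilde f\circ F^k)\,\mathbf 1\{r_k+e+\tilde e\circ F^k\in s+J\}\,d\mu_Y
=\frac{|J|\,\mu(Y)}{\Li}\int f\,d\mu_Y\int\tilde f\,d\mu_Y .
\end{equation}
Indeed, for $e=\tilde e=0$ and short $J$, apply mixing to $f$ and $\tilde f$ multiplied by indicators of intervals in the flow direction, and let the first interval shrink. The general case follows by additivity in $J$ and by approximating $e,\tilde e$ with simple functions.

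We now describe the pieces of orbit on the two \emph{sides} of a laminar phase.
\begin{itemize}
\item An \emph{approach} is a word $v$ ending with $1$. It has weight $\rho_v(0)$, level $S_v(0)$ and duration $|v|$. It consists of $i\ge0$ zeros, then $k\ge0$ excursions, then the last symbol.
\item A \emph{departure} is a pair $(j,y)$ with $j\ge1$ and $y\in Y$. It has weight $\psi(y)\,dy$, level $S_j(y)-\ln\psi(y)$ and duration $j$. Here $j=\tau_k+i$ with $1\le i\le\tau\circ F^k$.
\end{itemize}
Levels are bounded below. Let $U^-$ and $U^+$ be the measures that give the total weight of approaches and of departures with level in a given set. The measure $U^+$ has no atoms, as the level is strictly increasing on cylinders. The \emph{defect} of a side, $D=\text{duration}-\text{level}/\Li$, satisfies
\begin{equation}\label{def}
|D-\zeta_k|\le C(1+i).
\end{equation}

\stat{Lemma 2}
\emph{(a) Let $B$ be a family of finite sequences of excursions. Let $P^*(B)$ be the supremum, over admissible densities, of the probability that an orbit begins with a member of $B$. The sides whose $k$ excursions form a member of $B$, and whose level lies in $[s,s+1]$, have weight at most $CP^*(B)$.}

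\noindent\emph{(b) The weight of the sides with $i>K$ and level in $[s,s+1]$ tends to zero as $K\to\infty$, uniformly in $s$.}

\noindent\emph{(c) As $s\to\infty$, $\;U^-(s+J)\to h_0|J|/\Li$ and $U^+(s+J)\to|J|/\Li$.}

\medskip\noindent\emph{Proof.}
For an approach, $\rho_v(0)\asymp\mu([v])$, and $S_{|v|}=S_v(0)+O(1)$ on $[v]$. Each visit to $Y$ adds at least $\ln T'(a)$ to the sum. A point therefore belongs to at most $C$ of the cylinders $[v]$ with level in $[s,s+1]$. Given $i$, the point of first entrance into $Y$ has an admissible density. This proves (a), and also (b) with the bound $C\mu([0^K])$.

For a departure, suppose $\tau\circ F^k=\ell$. There are $\ell$ choices of $i$. The level can lie in $[s,s+1]$ only if $s-C\ln(2\ell)\le r_k\le s+C$, and on any orbit this holds for at most $C\ln(2\ell)$ values of $k$. By (\ref{tail}) the weight is at most $CP^*(B)\sum_\ell\ell^{-\beta}\ln(2\ell)$. The series converges, and its tail gives (b).

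By (b), it suffices to prove (c) for each fixed $i$ and then to sum. For departures apply (\ref{ren}) with $f=\mu(Y)\psi/h$, $\tilde f=\mathbf 1\{\tau\ge i\}$, $e=-\ln\psi$ and $\tilde e=S_i$. The limit is $|J|\mu(Y)\mu_Y(\tau\ge i)/\Li$, and these numbers add up to $|J|/\Li$.

For approaches, (\ref{rho}) gives $\mu(g_v[0,\epsilon])=\epsilon\rho_v(0)(1+O(\epsilon))$, while $S_v$ varies by $O(\epsilon)$ on $[0,\epsilon]$. Apply (\ref{ren}) with $f=\mu(Y)\rho_{0^i}/h$, $\tilde f=\mathbf 1_{g_1[0,\epsilon]}$, $e=S_{0^i}$ and $\tilde e=\ln T'$. Divide by $\epsilon$, let $\epsilon\to0$, and use $\mu(g_1[0,\epsilon])\sim h_0\epsilon$. The limit is $h_0|J|\mu([0^i1])/\Li$, and $\sum_i\mu([0^i1])=1$. \hfill$\square$

\medskip
The next lemma combines a martingale approximation \cite{Gor} with a truncation of Fuk-Nagaev type \cite{Nag}. Fix a large constant $H_0$, and let $H$ run over the numbers $2^pH_0$, $p\ge0$. Let $R(H)$ be the supremum, over admissible densities, of the probability that for some $k\le Cn$ the first $k$ excursions have length at most $H$ and $\zeta_k\ge m/4-C$.

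\stat{Lemma 3}
\emph{Suppose $m\le n$ and $m/b_n\to\infty$. Then $R(H_0)\le Ce^{-cm}$ and
\begin{equation}\label{FN}
\lim_{\gamma\to0}\limsup_{n\to\infty}\sum_{H\le\gamma m}(m/H)^{\beta+1}R(H)=0 .
\end{equation}
For each $\epsilon>0$, $P(\max_{k\le Cn}|\zeta_k|>\epsilon m)\to0$ uniformly over admissible densities.}

\medskip\noindent\emph{Proof.}
By the exponential convergence of densities, $Z_k=\lim_{p\to\infty}E[\zeta_p\mid{\cal F}_k]$ exists and is a martingale with $|Z_k-\zeta_k|\le C$. Its increments $d_k=Z_{k+1}-Z_k$ satisfy $|d_k|\le C\tau\circ F^k$, and $d_k>0$ when $\tau\circ F^k>H_0$. Thus $E[d_k;\,\tau\circ F^k\le H\mid{\cal F}_k]\le0$. With $V(H)=\sum_{\ell\le H}\ell^{1-\beta}$ and $0<\theta\le1/H$, (\ref{tail}) gives
\[
E[e^{\theta d_k};\,\tau\circ F^k\le H\mid{\cal F}_k]\le1-cH^{-\beta}+C\theta^2V(H).
\]
Kill the process $e^{\theta Z_k}$ at the first excursion longer than $H$. The maximal inequality for positive supermartingales yields
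\begin{equation}\label{RH}
R(H)\le C\exp\left\{-\theta m/4+Cn\left[\theta^2V(H)-cH^{-\beta}\right]_+\right\}.
\end{equation}
For $H=H_0$, a small fixed $\theta$ makes the bracket vanish, which proves the first claim. Let $c'$ be a small constant.

If $\beta<2$, the bracket vanishes for $\theta=c'/H$. Then $R(H)\le Ce^{-cm/H}$, and (\ref{FN}) follows.

If $\beta\ge2$, take $\theta=\min\{1/H,\,c'm/(nV(m))\}$. For $H\le m$ this gives
\[
R(H)\le Ce^{-cm/H}+Ce^{-cm^2/(nV(m))}.
\]
The first term is handled as before. For $\beta>2$, the second contributes at most $Cn^{\beta+1}e^{-cm^2/n}\to0$ to the sum. For $\beta=2$ we use this estimate only when $H\ge m/\ln n$, and the second term contributes at most $C(\ln n)^3e^{-cm^2/(n\ln n)}\to0$. For $\beta=2$ and $H<m/\ln n$, the bracket in (\ref{RH}) vanishes for $\theta=c'/(H\sqrt{\ln n})$. Then $R(H)\le Ce^{-c\sqrt{m/H}}$, which suffices.

For the last claim, note that $nV(m)/m^2\to0$, and hence $nm^{-\beta}\to0$. An excursion longer than $m$ occurs with probability $O(nm^{-\beta})$. Discarding the corresponding increments creates a total drift $O(nm^{1-\beta})=o(m)$, and leaves a martingale with variance $O(nV(m))=o(m^2)$. Doob's inequality completes the proof. \hfill$\square$

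\section{Local large deviations}

Put $W(H)=(L+1)H^{-\beta-1}+H^{-\beta}$, $\;W=W(m)$, and $t'=L-(1+\beta)\ln(\alpha m)$.

\stat{Proposition}
\emph{Let $J$ be a bounded interval, and suppose $L\ge0$ and $m/b_n\to\infty$. Then $\mu(\{S_n\in L+J\}\setminus[0^n])=O(W)$. If also $L\to\infty$, then
\begin{equation}\label{win}
\mu(\{S_n\in L+J\}\setminus[0^n])=Am^{-\beta}\left[\frac{\beta L|J|}{\Li^2\,m}+U^+(t'+J)+\frac{|J|}{\Li}\right]+o(W).
\end{equation}}

\noindent\emph{Proof.}
Mark a maximal run of zeros, of length $\ell$, in the first $n$ symbols of $x\notin[0^n]$. The run is preceded by an approach $v$, or followed by a departure $(j,y)$, or both. Denote their levels by $\lambda^-,\lambda^+$. The sides determine $\ell$, since the durations add up to $n$. By (\ref{psi}), (\ref{rho}) and (\ref{h0}), we have the following as $\ell\to\infty$, uniformly in the sides:
\begin{equation}\label{types}
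\begin{array}{lll}
\text{interior run:}\quad& d\mu\sim(\alpha\ell)^{-\beta-1}\rho_v(0)\,\psi(y)\,dy,\quad& S_n=\lambda^-+\lambda^++(1+\beta)\ln(\alpha\ell)+o(1),\\[2pt]
\text{initial run:}& d\mu\sim A\ell^{-\beta}\psi(y)\,dy,& S_n=\lambda^++(1+\beta)\ln(\alpha\ell)+o(1),\\[2pt]
\text{final run:}& d\mu\sim\rho_v(0)\,(g^\ell)'(y)\,dy,& S_n=\lambda^-+S_{0^\ell}(y)+o(1).
\end{array}
\end{equation}
In the last line $y=T^nx$ ranges over $I$. For all $\ell\ge1$ the same relations hold with $\asymp$ and $O(1)$. From (\ref{lam1}) and (\ref{lam2}),
\begin{equation}\label{G}
(\alpha\ell)^\beta\!\int_{S_{0^\ell}\le s}\!(g^\ell)'\,dy\to G(s)=\big(1-e^{-s/(1+\beta)}\big)^\beta,\qquad
\int_{S_{0^\ell}\ge s}\!(g^\ell)'\,dy\le C\ell^{-\beta}e^{-s/(1+\beta)} .
\end{equation}
For the limit, the integral equals $y_\ell$ at the point where $S_{0^\ell}(y)=s$, and there $1+\alpha\ell y^\alpha\to e^{s/(1+\beta)}$. For the bound, substitute $\omega=\ell y^\alpha$ in (\ref{lam2}).

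Suppose now that $S_n\in L+J$. Then all levels are at most $L+C$, so $k\le Cn$ on each side. Counting a missing side as having defect zero, we also have
\begin{equation}\label{rel}
m=\ell+D^-+D^++O(\ln2\ell).
\end{equation}
By Lemma 2(a), all sides together have bounded weight per unit interval of levels. Suppose that one side is restricted to a class of weight at most $\nu$ per unit interval. Then the marked configurations with $H\le\ell<2H$ have total measure at most
\begin{equation}\label{mark}
C\nu\,W(H).
\end{equation}
Indeed, for an interior run $\lambda^-+\lambda^+$ is fixed up to $O(1)$, and $\lambda^-$ ranges over $O(L+1)$ unit intervals. For an initial run $\lambda^+$ is fixed up to $O(1)$. For a final run, sum the tail bound (\ref{G}) over unit intervals of $\lambda^-$.

\emph{Orbits without a long run.} Fix a small $\gamma>0$. Suppose that the longest run has length in $[H,2H)$, with $H\le\gamma m$, and mark it. By (\ref{rel}) one side has $D\ge m/3$. On that side $i\le2H$ and all excursions have length at most $2H$, so $\zeta_k\ge m/4$ by (\ref{def}). By Lemma 2(a) and (\ref{mark}), these points have measure at most
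\[
CW(H)R(2H)\le CW\,(m/H)^{\beta+1}R(2H).
\]
The points all of whose runs are shorter than $H_0$ have measure at most $R(H_0)=o(W)$, since $m\ge\sqrt n$ and $W\ge n^{-\beta}$. By (\ref{FN}), the points with no run of length at least $\gamma m$ therefore have measure at most $W$ times a quantity whose upper limit vanishes as $\gamma\to0$.

\emph{Orbits with a long run.} Summing (\ref{mark}) over $H\ge\gamma m/2$ gives $O(W)$ for fixed $\gamma$. This proves the first assertion.

Fix a small $\epsilon>0$, and call a side \emph{regular} if $i\le\epsilon m$ and $\max_{k'\le k}|\zeta_{k'}|\le\epsilon m$. By Lemmas 2 and 3, irregular sides of level at most $L+C$ have weight $o(1)$ per unit interval. By (\ref{mark}), configurations with $\ell\ge\gamma m$ and an irregular side contribute $o(W)$.

If all sides are regular, then $\ell=m(1+O(\epsilon))$ by (\ref{def}) and (\ref{rel}), and every other run has length $O(\epsilon m)$. Thus no point is counted twice. Conversely, regular sides whose levels add up to $L+O(\ln n)$ leave room for a run of length $m(1+O(\epsilon))$, so they do occur together.

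We may therefore replace $\ell$ by $m$ in (\ref{types}) and (\ref{G}). This changes the weights by a factor $1+O(\epsilon)$, and moves the ends of $J$ by $O(\epsilon)$. In the final case, we first restrict to $S_{0^\ell}\le s_0$, at a cost $O(m^{-\beta}e^{-s_0/(1+\beta)})$, and let $s_0\to\infty$ at the end. Restoring the irregular sides costs $o(W)$. Up to these errors, the three types contribute
\[
(\alpha m)^{-\beta-1}(U^-*U^+)(t'+J),\qquad Am^{-\beta}U^+(t'+J),\qquad(\alpha m)^{-\beta}(U^-*dG)(L+J).
\]
By Lemma 2, and since $t'=L+O(\ln n)$,
\[
(U^-*U^+)(t'+J)=\frac{h_0|J|L}{\Li^2}+o(L)+O(\ln n),\qquad (U^-*dG)(L+J)\to\frac{h_0|J|}{\Li}.
\]
The error $m^{-\beta-1}\ln n$ is $o(W)$. Also $\sup_sU^+([s,s+\epsilon])\to0$ as $\epsilon\to0$, by Lemma 2(c) and the absence of atoms, so moving the ends of $J$ is harmless. Letting $n\to\infty$, then $\epsilon\to0$, then $\gamma\to0$ and $s_0\to\infty$, we get (\ref{win}). \hfill$\square$

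\section{Asymptotics of the density}

We now prove the Theorem. On the cylinder $[0^{n-1}]$, with $y=T^{n-1}x$, (\ref{lam2}) gives
\begin{equation}\label{zero}
e^{S_n}\asymp(1+ny^\alpha)^{1+\beta}.
\end{equation}

\emph{Part (iii).} By (\ref{zero}) the cylinder $[0^{n-1}]$ does not contribute near $L$. Since $t'\ge t\to\infty$, we have $U^+(t'+J)\to|J|/\Li$. The right-hand side of (\ref{win}) is then asymptotic to $|J|$ times the right-hand side of (\ref{bulk}), which is of order $W$. Insert this in (\ref{sand}), and let $n\to\infty$ and then $\delta\to0$.

\emph{Part (i).} Take $w=0^{n-1}$, and let $y$ solve $\varphi_w(y)=L$. By (\ref{zero}), this point exists for large $n$, and $y\to0$. Put $\omega=\alpha ny^\alpha$. By (\ref{lam1}), $(y/y_i)^\alpha\sim1+\alpha iy^\alpha$ uniformly in $i$. Using (\ref{lam2}) and (\ref{h0}), and comparing sums with integrals, we find
\begin{align*}
L&=(1+\beta)\ln(1+\omega)+o(1),& L&\sim z\sum_{i<n}y_i^\alpha\sim(1+\beta)\ln(1+\omega),\\
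\varphi_w'(y)&\sim z\alpha y^{-z}\sum_{i<n}y_i^{2\alpha}\sim\frac{z\,\omega}{y(1+\omega)},&
\rho_w(y)&\sim h_0\,y_{n-1}\,y^{-z}\sim h_0y^{-\alpha}(1+\omega)^{-\beta}.
\end{align*}
The first line gives $e^{-L/(1+\beta)}\sim1/(1+\omega)$ and $1-e^{-L/(1+\beta)}\sim\omega/(1+\omega)$. The second gives
\[
q_w(L)\sim\frac{A}{1+\beta}\,n^{1-\beta}\,\frac{1}{1+\omega}\Big(\frac{\omega}{1+\omega}\Big)^{\beta-2},
\]
which is (\ref{layer}). The other words contribute nothing for $L<\ln T'(a)$. For larger $L$ they contribute $O(n^{-\beta})$, by Lemma 1 and the Proposition. This is negligible, because there $q_w(L)\ge cn^{-\beta}e^{-t/(1+\beta)}$.

\emph{Part (ii).} Let ${\cal W}$ consist of the empty word and all words beginning with $1$. For $w\in{\cal W}$ the function $\chi_w=\varphi_w-\ln\psi\circ g_w$ is strictly increasing. Define
\begin{equation}\label{Phi}
\Phi(t)=e^{-t}\sum_{w\in{\cal W}}\frac{T'(y_w)}{\chi_w'(y_w)},\qquad\chi_w(y_w)=t,
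\end{equation}
omitting the words for which there is no solution $y_w\in(0,1)$. We exclude the countably many $t$ that are endpoints of the range of some $\chi_w$.

Fix $w\in{\cal W}$ and put $\ell=n-1-|w|$. Locally uniformly on $(0,1]$,
\[
\varphi_{0^\ell w}-(1+\beta)\ln(\alpha n)\to\chi_w,\qquad n^\beta\rho_{0^\ell w}\to A\,(\psi\circ g_w)\,g_w'=Ae^{-\chi_w}T'.
\]
The first convergence includes derivatives, by the bound on $S_{0^\ell}''$ in (\ref{dist}). For nonempty $w$ the functions themselves converge uniformly on $I$. Hence $n^\beta q_{0^\ell w}(L)$ tends to $A$ times the term of $w$ in (\ref{Phi}). By Lemma 1 and the Proposition, the partial sums over nonempty words are bounded, so the series converges.

The words with $|w|\le K$ make up the cylinder $[0^{n-1-K}]$. Let $E$ be its complement. Subtract from (\ref{win}) the initial runs with $j\le K+1$, using (\ref{types}). This gives
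\[
n^\beta\mu(E\cap\{S_n\in L+J\})\to A\left(|J|/\Li+U_K^+(t+J)\right),
\]
where $U_K^+$ is the part of $U^+$ with $j>K+1$. By (\ref{sand}),
\[
\limsup_{n\to\infty}\left|n^\beta p^E(L)-A/\Li\right|\le A\delta^{-1}U_K^+([t-1,t+1])+C\delta^\kappa .
\]
Letting $K\to\infty$ and then $\delta\to0$ proves (\ref{cross}).

\emph{Part (iv).} Take $\rho_w=g_w'$. The bounds (\ref{rho}) still hold, and so do Lemmas 1--3, with Lebesgue measure in place of $\mu$ as the initial law. The limit of $U^-$ keeps its value: the factor $h_0$ comes from the invariant measure of $g_1[0,\epsilon]$ in (\ref{ren}), and the probabilities of the cylinders $[0^i1]$ still add up to one. In (\ref{types}) the weight of an initial run becomes $(\alpha\ell)^{-\beta-1}\psi(y)\,dy$. The term $U^+(t'+J)$ therefore drops out of (\ref{win}).

The slope bound in (\ref{slope}) also holds for $w=0^{n-1}$. With (\ref{zero}) it gives, for $L\ge1$,
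\[
q_{0^{n-1}}(L)\le Ce^{-L}y\le Cn^{-\beta}e^{-L/(1+\beta)}=o(W).
\]
We conclude by (\ref{sand}) as in part (iii). \hfill$\square$

\medskip
Finally we derive (\ref{Mtail}). For large $n$ the whole cylinder $[0^{n-1}]$ lies in $\{\Lambda_n<\tilde\Lambda\}$, and its measure is given by (\ref{h0}). Outside it, the range $S_n\le\ln^2n$ has measure $O(n^{-\beta}\ln^2n)$ by the Proposition. On the remaining range we integrate (\ref{bulk}), using
\[
\frac{1}{\beta-1}+\int_0^u\frac{2+(\beta-2)s}{(1-s)^{\beta+1}}\,ds=\frac{1+(\beta-2)u}{(\beta-1)(1-u)^\beta}.
\]

\end{document}
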